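\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\lnd}{LND}
\DeclareMathOperator{\FML}{FML}
\DeclareMathOperator{\ad}{ad}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\pgoth}{\mathfrak{p}}
\newcommand{\mgoth}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

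\begin{document}

\title[The rationality problem for trivial FML-invariant]
{The rationality problem for rings with trivial FML-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Locally nilpotent derivation, flexible variety, ruled field, rationality.}
\subjclass[2020]{Primary: 14R20. Secondary: 13N15, 14E08, 14M20.}

\begin{abstract}
Let $B$ be an affine domain over an algebraically closed field $\bk$ of characteristic zero.
Liendo conjectured that $\FML(B)=\bk$ forces $B$ to be rational.
This is known to be true if $\dim B\le4$ and false in large dimension.
We settle all remaining dimensions by constructing, for every $n\ge5$, an $n$-dimensional
counterexample that is not even stably rational.
The construction comes from a general criterion, valid over every field of characteristic zero:
if the subfields over which a function field $K$ is ruled have intersection $\bk$,
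then $K(x,y)$ is the field of fractions of an affine domain with trivial FML-invariant.
We also show that, over non-closed fields, trivial FML-invariant does not imply unirationality.
This answers a question of Daigle.
\end{abstract}

\maketitle

\section*{Introduction}

All rings are commutative and unital, and $\bk$ is a field of characteristic zero.
A \textit{function field} is a finitely generated field extension $K$ of $\bk$.
A \textit{model} of $K$ is a finitely generated $\bk$-subalgebra $B$ of $K$ such that $\Frac B=K$;
the rings that arise in this way are the \textit{affine $\bk$-domains}.
We write $K^{(m)}$ for a purely transcendental extension of $K$ of transcendence degree $m$.
One calls $K$, or any model of $K$, \textit{rational} if $K=\bk^{(n)}$ for some $n$,
\textit{stably rational} if some $K^{(m)}$ is rational,
and \textit{unirational} if $K$ has a $\bk$-embedding in some $\bk^{(n)}$.

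Let $B$ be an affine $\bk$-domain and $\lnd(B)$ its set of locally nilpotent derivations.
Liendo \cite{Lie} introduced the subfield
$$
\FML(B)=\bigcap_{D\in\lnd(B)}\Frac(\ker D)
$$
of $\Frac B$, which is said to be \textit{trivial} when it is equal to $\bk$.

Assume for a moment that $\bk$ is algebraically closed.
Then $\FML(B)=\bk$ means that the group generated by the $\mathbb{G}_a$-actions on $\Spec B$
has an open orbit, and it implies that $B$ is unirational \cite[Prop.\ 5.1]{AFKKZ}.
In fact $B$ then embeds in a polynomial ring over $\bk$, as Daigle showed in \cite{Dai2}.
Liendo conjectured that $B$ must be rational, and proved this when $\dim B\le3$
\cite[Conj.\ 5.3 and Thm 5.6]{Lie}.
Daigle proved it when $\dim B\le4$ \cite[Cor.\ 2.6]{Dai1}.
On the other hand, Popov \cite{Pop} found counterexamples of large dimension
among the quotients of $\mathrm{SL}_n$ by finite subgroups.
To our knowledge, the dimension at which the conjecture starts to fail was not known.
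We determine it (Thm \ref{main}):
\begin{quote}
\textbf{Rationality Theorem.} \it
Let $\bk$ be algebraically closed.
All $n$-dimensional affine $\bk$-domains with trivial $\FML$-invariant are rational
if and only if $n\le4$.
For each $n\ge5$, there is a normal one that is not stably rational.
\end{quote}

Behind this lies a more general problem: with $\bk$ arbitrary again,
which function fields have a model with trivial FML-invariant?
By a \textit{ruling} of $K$ we mean a pair $(F,t)$, where $\bk\subseteq F\subseteq K$ is a field,
$t$ is transcendental over $F$ and $K=F(t)$. We call $F$ a \textit{ruling field} of $K$ and define
$$
\rho(K)=\text{the intersection of all ruling fields of $K$,}
$$
with $\rho(K)=K$ if there are none.
If $0\ne D\in\lnd(B)$ then $\Frac(\ker D)$ is a ruling field of $\Frac B$.
So $\rho(K)=\bk$ is a necessary condition.
We show that, up to two variables, it is also sufficient (Thm \ref{criterion}):
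\begin{quote}
\textbf{Existence Theorem.} \it
If $K$ is a function field such that $\rho(K)=\bk$, then $K^{(2)}$ has a normal model
with trivial $\FML$-invariant.
\end{quote}
The closest earlier result is due to Bogomolov, Karzhemanov and Kuyumzhiyan \cite[Section 2]{BKK}.
For algebraically closed $\bk$, they start from $n=\trdeg_\bk K$ rulings in independent directions
and construct an infinitely transitive variety with function field $K^{(m)}$, where $m$ grows with $n$.
They also conjecture that every unirational field has such a variety after adjoining enough variables
\cite[Conj.\ 1.4]{BKK}. We do not settle that conjecture.

Section \ref{sec:models} shows how to turn two rulings into locally nilpotent derivations of a single ring.
This costs two variables in general, and only one if the rulings are suitably placed.
The use of extra homogeneous variables to absorb poles is related to the torus bundles of \cite{BKK},
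the affine cones of \cite{KPZ} and the suspensions of \cite{KZ}.
Section \ref{sec:rho} proves that two rulings always suffice to compute $\rho(K)$,
which gives the Existence Theorem.
Section \ref{sec:involutions} constructs suitably placed rulings from one-parameter families of birational involutions.
Its outcome (Thm \ref{examples}) is that {\it $F^{(2)}$ has a model with trivial $\FML$-invariant
whenever $F$ is the function field of a smooth conic, of a smooth cubic hypersurface of dimension at least two
with a rational point, or \textup{(}$\bk$ being algebraically closed\textup{)} of a quartic double solid
with isolated singularities.}

In Section \ref{sec:rationality} we apply this to the threefold of Artin and Mumford
and obtain the Rationality Theorem.
The same section treats non-closed fields.
There, trivial FML-invariant does not imply unirationality, already in dimension three;
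this answers the question that closes \cite{Dai2}.

\medskip
If $R$ is a ring, $R^*$ denotes its group of units and $R_a$ its localization at the powers of $a\in R$.
We refer to \cite[Chap.\ 1]{Fre} for the elementary theory of locally nilpotent derivations.
The main fact that we need is that if $D\in\lnd(B)$, $t\in B$ and $a=Dt$ is a nonzero element of $A=\ker D$,
then $B_a$ is the polynomial ring $A_a[t]$. Such a $t$ exists whenever $D\neq0$.


\section{Models with two prescribed kernels}
\label{sec:models}

\begin{lemma}\label{gluing}
Let $(K_1,t_1)$ and $(K_2,t_2)$ be rulings of a function field $L$, and let
$\Omega=K_1[t_1]\cap K_2[t_2]$. Suppose that, for $i=1,2$,
$$
\Frac(\Omega\cap K_i)=K_i\qquad\text{and}\qquad c_it_i\in\Omega\ \text{ for some $c_i\in K_i^*$.}
$$
Then there exist a normal model $B$ of $L$ and $D_1,D_2\in\lnd(B)$ such that $\Frac(\ker D_i)=K_i$ for $i=1,2$.
\end{lemma}

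\begin{proof}
Choose a finite subset of $\Omega$ that contains $c_1t_1$, $c_2t_2$ and a set of generators of each
of the extensions $K_i/\bk$. It generates a model of $L$; let $B$ be the normalization of that model.
Then $B$ is a normal model of $L$, and $B\subseteq\Omega$ because each $K_i[t_i]$ is integrally closed in $L$.
Let $S_i=(B\cap K_i)\setminus\{0\}$. The ring $S_i^{-1}B$ contains $K_i$ and $t_i$, so it is equal to $K_i[t_i]$.
Since $B$ is finitely generated, there exists $a_i\in S_i$ such that the locally nilpotent
$K_i$-derivation $a_i\,d/dt_i$ of $K_i[t_i]$ maps $B$ into itself.
Its restriction $D_i$ to $B$ has kernel $B\cap K_i$.
\end{proof}

\begin{lemma}\label{intersection}
Let $F_1,F_2$ be subfields of a field $K$ and let $K(x_1,\dots,x_m)=K^{(m)}$. Given $c_{ij}\in K^*$, set
$$
K_i=F_i(c_{i1}x_1,\dots,c_{im}x_m)\qquad(i=1,2).
$$
If the classes of $c_{11}/c_{21},\dots,c_{1m}/c_{2m}$ in the abelian group $K^*/F_1^*F_2^*$
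are linearly independent over $\mathbb{Z}$, then $K_1\cap K_2=F_1\cap F_2$.
\end{lemma}

\begin{proof}
Let $0\ne\xi\in K_1\cap K_2$ and write $\xi=f/g$ with $f,g$ relatively prime in $K[x_1,\dots,x_m]$.
For each $i$ we may also write $\xi=f_i/g_i$ with $f_i,g_i$ relatively prime in the polynomial ring
$F_i[c_{i1}x_1,\dots,c_{im}x_m]$.
Relatively prime polynomials remain so after extension of the base field,
so $(f,g)$ is a $K^*$-multiple of $(f_i,g_i)$.

Let $ax^\mu$ be a nonzero term of $f$ and $bx^\nu$ a nonzero term of $g$ (in multi-index notation).
By the above, $a/b\in c_i^{\mu-\nu}F_i^*$ for $i=1,2$.
Hence $(c_1/c_2)^{\mu-\nu}\in F_1^*F_2^*$, which gives $\mu=\nu$ and $a/b\in F_1\cap F_2$.
So $f$ and $g$ have one term each, and $\xi=a/b\in F_1\cap F_2$.
\end{proof}

\begin{notations}
Given a ruling $(F,t)$ of $K$, let $V(F,t)$ be the set of discrete valuations $v$ of $K$,
with value group $\mathbb{Z}$, that are trivial on $F$ and satisfy $v(t)\ge0$.
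These are the valuations attached to the monic irreducible polynomials of $F[t]$.
For $0\ne P\in F[t]$ we have
$$
F[t]_P=\{\,\xi\in K \mid \text{$v(\xi)\ge0$ for all $v\in V(F,t)$ such that $v(P)=0$}\,\}.
$$
\end{notations}

\begin{lemma}\label{horizontal}
Let $(F_1,t_1)$ and $(F_2,t_2)$ be rulings of a function field $K$, with $t_1\notin F_2$.
For $c\in\bk$, let $v_c\in V(F_1,t_1)$ be the valuation attached to $t_1-c$.
Then $v_c\in V(F_2,t_2)$ for all but finitely many $c$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ and $f_1,\dots,f_d$ be transcendence bases of $F_1$ and $F_2$ over $\bk$.
Let $\partial_l$ be the $\bk$-derivation of $K$ that sends $e_l$ to $1$ and kills $t_1$ and the other $e_j$.
As $F_2$ is algebraically closed in $K$, the elements $t_1,f_1,\dots,f_d$ are algebraically independent over $\bk$,
so $J=\det(\partial_lf_j)\ne0$.
For all but finitely many $c$, the valuation ring $\Ocal_c$ of $v_c$ contains $t_2,f_1,\dots,f_d$ and $J^{-1}$.
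Each $\partial_l$ preserves $F_1$ and $\Ocal_c$, and commutes with the residue map $\Ocal_c\to F_1$.
So the residues of $f_1,\dots,f_d$ have nonzero Jacobian and are algebraically independent over $\bk$.
Thus $v_c$ is trivial on $\bk(f_1,\dots,f_d)$, and hence on its algebraic extension $F_2$.
\end{proof}

The next result applies to any two rulings.

\begin{proposition}\label{twovariables}
Let $(F_1,t_1)$ and $(F_2,t_2)$ be rulings of a function field $K$.
There exist a normal model $B$ of $K^{(2)}$ and $D_1,D_2\in\lnd(B)$ such that
$$
\Frac(\ker D_1)\cap\Frac(\ker D_2)=F_1\cap F_2 .
$$
\end{proposition}

\begin{proof}
If $t_1\in F_2$ then there exists $a\in F_1\setminus F_2$, and we replace $t_1$ by $at_1$.
So we may assume that $t_1\notin F_2$.
Write $V_i=V(F_i,t_i)$ and choose a model $A_i$ of $F_i$.
In what follows, $(i,j)$ is either one of $(1,2)$ and $(2,1)$.

By Lemma \ref{horizontal}, there are distinct valuations $v,w\in V_1\cap V_2$.
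Since $A_j[t_j]$ is finitely generated, only finitely many elements of $V_i$ take a negative value on it.
Let $\Sigma$ be the finite set consisting of these valuations (for both choices of $(i,j)$) together with $v$ and $w$.
Choose nonzero polynomials $P_i\in F_i[t_i]$ such that
$$
\{\,u\in V_i\mid u(P_i)>0\,\}=\Sigma\cap V_i
$$
and
\begin{equation}\label{multiplicities}
v(P_1)=v(P_2)=w(P_1)=1,\qquad w(P_2)=2 .
\end{equation}
Set $R_i=F_i[t_i]_{P_i}$. This is the intersection of the valuation rings of the elements of $V_i\setminus\Sigma$,
so $A_j[t_j]\subseteq R_i$. We claim:
\begin{equation}\label{denominator}
\textit{there exists $a_j\in A_j\setminus\{0\}$ such that $a_j/P_j\in R_i$.}
\end{equation}
Indeed, consider the finitely many $u\in V_i\setminus\Sigma$ that satisfy $u(P_j)>0$.
Such a $u$ is nonnegative on $A_j[t_j]$. If it were trivial on $F_j$, it would belong to $V_j$,
and then $u(P_j)>0$ would give $u\in\Sigma$.
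So $u$ is positive on some nonzero element of $A_j$.
A product of high powers of these elements satisfies \eqref{denominator}.

Now let $L=K(x_1,x_2)=K^{(2)}$ and define
$$
y_i=P_ix_i,\qquad K_1=F_1(x_1,y_2),\qquad K_2=F_2(y_1,x_2).
$$
Then $(K_1,t_1)$ and $(K_2,t_2)$ are rulings of $L$.
As $v$ and $w$ are trivial on $F_1^*F_2^*$, \eqref{multiplicities} shows that $P_1$ and $P_2$ are
independent in $K^*/F_1^*F_2^*$. So $K_1\cap K_2=F_1\cap F_2$ by Lemma \ref{intersection}.

It remains to check the hypotheses of Lemma \ref{gluing}.
We have $y_i\in K_i[t_i]$, and for each $\xi\in R_i$ we have $y_i^N\xi\in K_i[t_i]$ for all large $N$.
Also $y_j\in K_i$. So, given $a\in A_j$, the ring $K_i[t_i]$ contains
$$
y_i,\qquad y_i^Na,\qquad y_i^Na_jx_j=y_i^N(a_j/P_j)\,y_j,\qquad y_i^Nt_j
$$
for all large $N$. The first three belong to $K_j=F_j(x_j,y_i)$, and show that $\Frac(\Omega\cap K_j)=K_j$.
The last one belongs to $\Omega$ and is a $K_j^*$-multiple of $t_j$.
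\end{proof}

To reach dimension five we have to save one variable.
This is possible when the two rulings have a common generator and a common denominator.

\begin{proposition}\label{onevariable}
Let $(F_1,\tau)$ and $(F_2,\tau)$ be rulings of a function field $K$.
Suppose that there exist models $A_i$ of $F_i$ and a nonzero $\phi\in F_1[\tau]\cap F_2[\tau]$ such that
$$
A_2\subseteq F_1[\tau]_\phi\qquad\text{and}\qquad A_1\subseteq F_2[\tau]_\phi .
$$
Then there exist a normal model $B$ of $K^{(1)}$ and $D_1,D_2\in\lnd(B)$ such that
$\Frac(\ker D_1)\cap\Frac(\ker D_2)=F_1\cap F_2$.
\end{proposition}

\begin{proof}
By Lemma \ref{horizontal}, there exists $c\in\bk$ such that $v_c$ is trivial on both $F_1$ and $F_2$.
Replacing $\phi$ by $(\tau-c)\phi$ preserves the hypotheses and makes $v_c(\phi)$ positive.
Then $\phi$ has infinite order in $K^*/F_1^*F_2^*$.

Let $L=K(x_1)=K^{(1)}$, define $x_2\in L$ by $x_1x_2=\phi$, and set $K_i=F_i(x_i)$.
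Then $(K_1,\tau)$ and $(K_2,\tau)$ are rulings of $L$.
Since $K_2=F_2(x_1/\phi)$, Lemma \ref{intersection} gives $K_1\cap K_2=F_1\cap F_2$.
If $\{i,j\}=\{1,2\}$ and $a\in A_j$, then the elements
$$
x_j=\phi/x_i\qquad\text{and}\qquad ax_j^N=a\phi^N/x_i^N
$$
of $K_j$ belong to $K_i[\tau]$ for all large $N$.
So $\Omega=K_1[\tau]\cap K_2[\tau]$ satisfies $\Frac(\Omega\cap K_j)=K_j$.
As $\tau\in\Omega$, Lemma \ref{gluing} applies.
\end{proof}


\section{The invariant $\rho(K)$}
\label{sec:rho}

In the proof below, a ruling is perturbed by an automorphism that is close to the identity along a hypersurface.
Automorphisms of this kind are a standard tool in the study of flexible varieties; see \cite{AFKKZ}.

\begin{proposition}\label{tworulings}
If a function field $K$ has a ruling, then it has ruling fields $F_1,F_2$ such that $F_1\cap F_2=\rho(K)$.
\end{proposition}

\begin{proof}
Each ruling $(F,t)$ determines the $F$-derivation $d/dt$ of $K$, whose kernel is $F$.
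Let $T$ be the set of all these derivations; it is stable under conjugation by $\bk$-automorphisms of $K$.
For $\partial,\partial'\in T$, let $M(\partial,\partial')$ be the $K$-subspace of $\Der_\bk(K)$ spanned by the
derivations $w(\partial,\partial')$, where $w$ runs over the Lie monomials in two letters
(the letters themselves included).
Choose $\partial,\partial'$ so that $r=\dim_KM(\partial,\partial')$ is as large as possible.
It suffices to show that
\begin{equation}\label{span}
T\subseteq M(\partial,\partial'),
\end{equation}
for then $\ker\partial\cap\ker\partial'$ is killed by every element of $T$ and so is equal to $\rho(K)$.

Suppose that the derivation $\delta=d/dt$ of some ruling $(F,t)$ is not in $M(\partial,\partial')$.
A nonzero derivation that vanishes on $F$ is a $K^*$-multiple of $\delta$, so neither $\partial$ nor $\partial'$ vanishes on $F$.
Hence there exists $u\in F$ such that $\partial u\ne0$ and $\partial'u\ne0$.
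Let $A$ be a model of $F$ that contains $u$.
Choose Lie monomials $w_1,\dots,w_r$ such that the derivations $\eta_l=w_l(\partial,\partial')$ form a basis of $M(\partial,\partial')$.
There exist $z_0,\dots,z_r\in A[t]$ such that the alternating form
$$
\Phi(\theta_0,\dots,\theta_r)=\det(\theta_lz_m)_{0\le l,m\le r}
$$
on $\Der_\bk(K)$ satisfies $\Phi(\delta,\eta_1,\dots,\eta_r)\ne0$.

Choose $0\ne h\in A[t]$ such that $A[t]_h$ is stable under $\partial$ and $\partial'$, and has
$\partial u$, $\partial'u$ and $\Phi(\delta,\eta_1,\dots,\eta_r)$ among its units.
The morphism $\Spec A[t]_h\to\Spec\bk[u]$ is dominant onto an affine line, so its image contains a $\bk$-rational point.
After subtracting a constant from $u$, we may therefore choose $\pgoth\in\Spec A[t]$ with $u\in\pgoth$ and $h\notin\pgoth$.
Let $\Ocal=A[t]_\pgoth$ and $\Dcal=\Der_\bk(\Ocal)$. Then $\partial,\partial',\delta\in\Dcal$ and
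\begin{equation}\label{bracket}
[\Dcal,u^e\Dcal]\subseteq u^{e-1}\Dcal\qquad\text{for all $e\ge1$.}
\end{equation}

Let $N$ be an integer greater than the lengths of $w_1,\dots,w_r$,
and let $\sigma$ be the $F$-automorphism of $K$ given by $\sigma(t)=t+u^N$.
It restricts to an automorphism of $A[t]$ that is the identity modulo $u$, so $\sigma(\Ocal)=\Ocal$. We have
$$
\sigma(z)\equiv z+u^N\delta z\pmod{u^{2N}\Ocal}\qquad\text{for all $z\in\Ocal$,}
$$
because the two sides define homomorphisms $\Ocal\to\Ocal/u^{2N}\Ocal$ that agree on $A[t]$.
Applying $\partial'$, and then $\sigma^{-1}$ (which is the identity modulo $u^N$), we see that
$\partial''=\sigma^{-1}\partial'\sigma\in T$ satisfies
\begin{equation}\label{perturbation}
\partial''\equiv\partial'+Nu^{N-1}(\partial'u)\,\delta\pmod{u^N\Dcal}.
\end{equation}
By \eqref{bracket}, \eqref{perturbation} and induction on the length,
each Lie monomial $w$ of length $e<N$ satisfies $w(\partial,\partial'')\equiv w(\partial,\partial')$ modulo $u^{N-e}\Dcal$.
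In particular, $\eta_l'=w_l(\partial,\partial'')$ is congruent to $\eta_l$ modulo $u\Dcal$ for $1\le l\le r$.
Next, let $\eta_0=(\ad\partial)^{N-1}(\partial')$ and $\eta_0'=(\ad\partial)^{N-1}(\partial'')$.
Applying $(\ad\partial)^{N-1}$ to \eqref{perturbation} gives
$$
\eta_0'\equiv\eta_0+N!\,(\partial u)^{N-1}(\partial'u)\,\delta\pmod{u\Dcal}.
$$
Since $\eta_0\in M(\partial,\partial')$, we have $\Phi(\eta_0,\eta_1,\dots,\eta_r)=0$. Therefore
$$
\Phi(\eta_0',\dots,\eta_r')\equiv N!\,(\partial u)^{N-1}(\partial'u)\,\Phi(\delta,\eta_1,\dots,\eta_r)\pmod{u\Ocal},
$$
and the right hand side is a unit of $\Ocal$.
So $\dim_KM(\partial,\partial'')\ge r+1$, contrary to the choice of $r$. This proves \eqref{span}.
\end{proof}

\begin{theorem}\label{criterion}
Let $K$ be a function field.
\begin{enumerate}
\item Every model $B$ of $K$ satisfies $\rho(K)\subseteq\FML(B)$.
\item Some normal model $B$ of $K^{(2)}$ satisfies $\FML(B)\subseteq\rho(K)$.
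\end{enumerate}
In particular, if $\rho(K)=\bk$ then $K^{(2)}$ has a normal model with trivial $\FML$-invariant.
\end{theorem}

\begin{proof}
Assertion (a) was noted in the Introduction.
If $K$ has a ruling, (b) follows from Propositions \ref{tworulings} and \ref{twovariables}.
Otherwise $\rho(K)=K$, and we take a polynomial ring in two variables over a normal model of $K$.
\end{proof}

The next corollary uses the observation, made in \cite[Section 3]{BKK}, that the fiber square of a conic bundle has two rulings.

\begin{corollary}
Let $F$ be a function field and $(E_j)$ a family of subfields of $F$ with intersection $\bk$.
Suppose that, for each $j$, $F$ is the function field of a smooth conic over $E_j$.
Then $F^{(3)}$ has a normal model with trivial $\FML$-invariant.
\end{corollary}

\begin{proof}
A conic has a point over its own function field, so both copies of $F$ in $\Frac(F\otimes_{E_j}F)$ are ruling fields.
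Their intersection is $E_j$. Identifying $\Frac(F\otimes_{E_j}F)$ with $F^{(1)}$ over the first copy,
we get $\rho(F^{(1)})\subseteq E_j$ for all $j$. Now apply Thm \ref{criterion}.
\end{proof}


\section{Involutions of hypersurfaces}
\label{sec:involutions}

If a polynomial has degree two along the orbits of a $\mathbb{G}_a$-action, then exchanging its two roots on each orbit
gives a birational involution of its zero locus. We let the action depend on a parameter $\lambda$.
On cubics and on quartic double solids, the involutions obtained below are classical.
Families of them are used for a different purpose in \cite{DKZ}.

\begin{notations}\label{setup}
Let $n\ge1$ and let $f\in\bk[x]=\bk[x_0,\dots,x_n]$ be absolutely irreducible, of degree at least $2$.
Let $A=\bk[x]/(f)$ and $F=\Frac A$, and let $\bar F$ be an algebraic closure of $F$.
Note that $\bk$ is algebraically closed in $F$. The image of $x_i$ in $A$ is again denoted $x_i$.

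Let $\lambda$ be a new variable and $D$ a locally nilpotent $\bk[\lambda]$-derivation of $\bk[\lambda][x]$ such that
\begin{equation}\label{conditions}
D^3f=0\qquad\text{and}\qquad D(x_1-\lambda x_0)=0 .
\end{equation}
Let $P$ and $C$ be the images of $Df$ and $D^2f$ in $A[\lambda]$.
For $h\in\bk[\lambda][x]$ and $\alpha\in\bar F$, we write $h(\alpha)\in\bar F$ for the value at $\lambda=\alpha$
of the image of $h$ in $A[\lambda]$, and we set
$$
\xi(\alpha)=\big((Dx_0)(\alpha),\dots,(Dx_n)(\alpha)\big)\in\bar F^{\,n+1}.
$$
We say that $\alpha$ is a \textit{regular root} if $P(\alpha)=0$ and $C(\alpha)\ne0$.
\end{notations}

\begin{proposition}\label{vieta}
In the situation of \ref{setup}, the following hold.
\begin{enumerate}
\item Every regular root is a simple root of $P$.
\item Suppose that the vectors $\xi(\alpha)$, where $\alpha$ runs over the regular roots, span a space of dimension at least $n$.
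Then $\rho(F^{(1)})=\bk$, and $F^{(2)}$ has a normal model with trivial $\FML$-invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that a regular root exists, so $C\ne0$. Then $P\ne0$, because $f\mid Df$ would imply $f\mid D^2f$.
Let $c=D^2f\in\ker D$, let $S=\bk[\lambda][x]_c$ and let $s=Df/c\in S$.
Then $Ds=1$, so $S$ is a polynomial ring in $s$ over $S_0=(\ker D)_c$.
Let $\iota$ be the $S_0$-automorphism of $S$ that sends $s$ to $-s$. By Taylor's formula,
\begin{equation}\label{taylor}
\iota(h)\equiv h-2s\,Dh\pmod{s^2S}\qquad\text{for all $h\in S$.}
\end{equation}
Since $f-cs^2/2\in S_0$, we have $\iota(f)=f$.
So $\iota$ induces an involution of $S/(f)=A[\lambda]_C$, and hence of $K=F(\lambda)$.
This involution, still denoted $\iota$, fixes $\lambda$, $C$ and $x_1-\lambda x_0$, and sends $P$ to $-P$.
From now on, $s$ stands for $P/C\in K$.

Let $\alpha$ be a regular root and $\pi\in F[\lambda]$ its minimal polynomial.
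Let $\Ocal=F[\lambda]_{(\pi)}$, with maximal ideal $\mgoth$. Then $A[\lambda]_C\subseteq\Ocal$ and $0\ne s\in\mgoth$.
As $P(\alpha)=0$, the derivation $h\mapsto(Dh)(\alpha)$ from $\bk[x]$ to $\bar F$ vanishes on the ideal $(f)$.
So it induces $D_\alpha\in\Der_\bk(F,\bar F)$, whose values on $x_0,\dots,x_n$ are the entries of $\xi(\alpha)$.
We claim that each $a\in F$ satisfies
\begin{equation}\label{linearization}
\frac{\iota(a)-a}{s}\in\Ocal\qquad\text{and}\qquad\Big(\frac{\iota(a)-a}{s}\Big)(\alpha)=-2D_\alpha(a).
\end{equation}
For $a\in A$ this follows from \eqref{taylor}. In particular, if $0\ne b\in A$ then $\iota(b)$ is a unit of $\Ocal$ congruent to $b$.
The general case then follows from
$$
\iota\Big(\frac ab\Big)-\frac ab=\frac{b\,(\iota(a)-a)-a\,(\iota(b)-b)}{b\,\iota(b)} .
$$

(a) By \eqref{linearization} and $\iota(\lambda)=\lambda$, we have $\iota(Q)\equiv Q$ modulo $s\Ocal$ for all $Q\in F[\lambda]$.
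Write $P=\pi^eQ$ with $\pi\nmid Q$. If $e\ge2$ then $s\in\mgoth^2$, so $\iota(\pi)/\pi$ and $\iota(Q)/Q$ are both congruent
to $1$ modulo $\mgoth$. This contradicts $\iota(P)/P=-1$.

(b) By hypothesis, the $D_\alpha$ span the $n$-dimensional $\bar F$-space $\Der_\bk(F,\bar F)$.
If $a\in F$ is fixed by $\iota$, then \eqref{linearization} shows that all $D_\alpha$ kill $a$;
so $a$ is algebraic over $\bk$, and $a\in\bk$.
Now if $a\in F\cap\iota(F)$, then $a+\iota(a)$ and $a\,\iota(a)$ are elements of $F$ fixed by $\iota$.
They belong to $\bk$, and hence so does $a$. Thus
$$
F\cap\iota(F)=\bk ,
$$
and in particular $\rho(K)=\bk$.

Let $\tau=(x_1-\lambda x_0)^{-1}\in K$. Since $x_0\ne0$ in $F$, we have $\lambda=(x_1-\tau^{-1})/x_0$, so $(F,\tau)$ is a ruling of $K$.
Let $\phi=\tau^mC$ with $m>\deg_\lambda C$. Then $\phi\in\tau F[\tau]$, so $F[\tau]_\phi$ contains $\tau^{-1}$, $\lambda$ and $C^{-1}$.
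Consequently
$$
\iota(A)\subseteq A[\lambda]_C\subseteq F[\tau]_\phi .
$$
Both $\tau$ and $\phi$ are fixed by $\iota$.
Applying $\iota$, we see that $(\iota(F),\tau)$ is a ruling of $K$, that $\phi\in\iota(F)[\tau]$, and that $A\subseteq\iota(F)[\tau]_\phi$.
So Prop.\ \ref{onevariable} gives a normal model $B$ of $K^{(1)}=F^{(2)}$ such that $\FML(B)\subseteq F\cap\iota(F)=\bk$.
\end{proof}

\begin{theorem}\label{examples}
Let $F$ be the function field of a $\bk$-variety $X$ of one of the following types:
\begin{enumerate}
\item $X$ is a smooth conic;
\item $X$ is a smooth cubic hypersurface of dimension $n\ge2$ with a $\bk$-rational point;
\item $\bk$ is algebraically closed and $X$ is a double cover of $\proj^3$ branched along a quartic surface
with at most isolated singularities.
\end{enumerate}
Then $\rho(F^{(1)})=\bk$, and $F^{(2)}$ has a normal model with trivial $\FML$-invariant.
\end{theorem}

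\begin{proof}
In each case we give $f$ and $D$ as in \ref{setup} and verify the hypothesis of Prop.\ \ref{vieta}(b).
We write $\partial_i=\partial/\partial x_i$.

\smallskip
(a) We may take $f=a_0x_0^2+a_1x_1^2+1$ with $a_0,a_1\in\bk^*$. Let $D=\partial_0+\lambda\partial_1$.
Then \eqref{conditions} holds, $P=2(a_0x_0+a_1\lambda x_1)$ and $C=2(a_0+a_1\lambda^2)$.
The root $\alpha=-a_0x_0/(a_1x_1)$ of $P$ is transcendental over $\bk$, so it is regular; and $\xi(\alpha)=(1,\alpha)\ne0$.

\smallskip
(b) The lines contained in $X$ form a projective variety of dimension $2n-4$ \cite{AK}.
So the points of $X$ through which these lines form a family of dimension at most $n-3$
(an empty family, if $n=2$) constitute a nonempty open subset $U$.
A smooth cubic hypersurface of dimension at least $2$ with a rational point is unirational \cite{Kol},
so there exists $q\in U(\bk)$.

Choose coordinates $(x_0:\dots:x_n:y)$ in which $q=(0:\dots:0:1:0)$ and the tangent hyperplane at $q$ is $y=0$.
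Let $f$ be the equation of $X$ in the chart $y=1$. Its cubic part has the form
$$
f_3=x_ng_2+g_3 ,
$$
where $g_i\in\bk[x_0,\dots,x_{n-1}]$ is homogeneous of degree $i$.
The lines of $X$ through $q$ are parametrized by the subset $g_2=g_3=0$ of $\proj^{n-1}$,
which therefore has codimension $2$ (it is empty if $n=2$). In particular $g_2\ne0$.
Let $z=(1,\lambda,\dots,\lambda^{n-1})$. After a general linear change of $x_0,\dots,x_{n-1}$,
the curve parametrized by $z$ misses that subset and $g_2(z)\in\bk[\lambda]$ is not constant. Define
$$
p=(p_0,\dots,p_n)=\big(g_2(z)\,z,\,-g_3(z)\big)\in\bk[\lambda]^{n+1}.
$$
Then $f_3(p)=0$, $p_1=\lambda p_0$, and the $p_i$ have no common root.
So $p$ parametrizes a curve in $X\cap\{y=0\}$.
At a root of $g_2(z)$, only $p_n$ is nonzero. This shows that $p_0,\dots,p_n$ are linearly independent over $\bk$,
and also that the curve passes through $q$.
Hence $p(\alpha)$ is a point of $U$ whenever $\alpha$ is transcendental over $\bk$.

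Let $D=\sum p_i\partial_i$. We have $D^3f=6f_3(p)=0$, so \eqref{conditions} holds.
Moreover $\xi(\alpha)=p(\alpha)$ and $P=\sum\gamma_ip_i$, where $\gamma_i\in A$ is the image of $\partial_if$.
The dual variety of $X$ is a hypersurface, since the Gauss map of $X$ is finite.
It is not a cone, by biduality and because $X$ lies in no hyperplane.
So its projection to $\proj^n$ from the point that represents $\{y=0\}$ is dominant.
In other words, $(\gamma_0:\dots:\gamma_n)$ lies on no hypersurface of $\proj^n$ defined over the algebraic closure of $\bk$.
It follows that $P$ has degree $d=\max_i\deg p_i$ and that its roots are transcendental over $\bk$.

Let $\alpha$ be a root of $P$, and let $x=(x_0,\dots,x_n)\in F^{n+1}$. In $\bar F[r]$ we have
$f(x+rp(\alpha))=r^2C(\alpha)/2$.
If $C(\alpha)=0$, then $x$ lies on a line of $X$ through $p(\alpha)\in U$.
The union of these lines has dimension at most $n-2$ and is defined over $\bk(\alpha)$,
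so we would get $\trdeg_\bk F\le n-1$, which is false. So all roots of $P$ are regular.

By Prop.\ \ref{vieta}(a), $P$ has $d$ distinct roots $\alpha_1,\dots,\alpha_d$.
If the $p(\alpha_j)$ spanned a subspace of $\bar F^{\,n+1}$ of dimension less than $n$,
two independent linear forms would vanish on them.
Composing these forms with $p$, we would obtain two linearly independent polynomials of degree at most $d$
vanishing at $\alpha_1,\dots,\alpha_d$. This is impossible, so Prop.\ \ref{vieta}(b) applies.

\smallskip
(c) Let $G(x_0,x_1,x_2,y)$ be the equation of the quartic surface.
By Bertini's theorem we may assume that the plane curve $g_4=G(x_0,x_1,x_2,0)$ is smooth.
We use two classical facts (see \cite[Sections 6.1 and 8.7]{Dol}):
this curve has finitely many bitangent lines, and the double plane branched along it is a blow-up of $\proj^2$
at seven points, the covering being given by the anticanonical system.
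On that surface, the strict transform of a general line through one of the seven points is a smooth rational curve
of anticanonical degree $2$ and self-intersection $0$.
It is not the inverse image of a line under the covering, as that has self-intersection $2$;
so it is mapped birationally onto a smooth conic.
Choose $x_0,x_1,x_2$ so that this conic is parametrized by $p=(1,\lambda,\lambda^2)$.
Since the conic lifts to the double plane,
$$
g_4(p)=q^2\qquad\text{for some $q\in\bk[\lambda]\setminus\{0\}$.}
$$

Let $g=G(x_0,x_1,x_2,1)$ and $f=x_3^2-g$.
Let $\partial=\partial_0+\lambda\partial_1+\lambda^2\partial_2$, so that $\partial^4g=24q^2$, and define
$$
D=q\,\partial+\tfrac1{12}(\partial^3g)\,\partial_3 .
$$
This derivation is triangular, hence locally nilpotent, and it kills $x_1-\lambda x_0$. We compute
\begin{align*}
Df&=\tfrac16x_3\,\partial^3g-q\,\partial g,\\
D^2f&=4q^3x_3+\tfrac1{72}(\partial^3g)^2-q^2\partial^2g,\\
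D^3f&=\big(\tfrac13+\tfrac23-1\big)\,q^3\,\partial^3g=0 .
\end{align*}
So \eqref{conditions} holds.
If $g_3$ is the cubic part of $g$, the coefficient of $x_3$ in $Df$ is
$$
\tfrac16\partial^3g=\sum_{i=0}^2x_i\,(\partial_ig_4)(p)+g_3(p).
$$
The partial derivatives of $g_4$ have no common zero in $\proj^2$, so this coefficient has degree $6$ in $\lambda$
and does not vanish at any $\lambda\in\bk$.
As $1,x_3$ is a basis of $F$ over $\bk(x_0,x_1,x_2)$, it follows that $\deg P\ge6$
and that every root $\alpha$ of $P$ is transcendental over $\bk$. In particular $q(\alpha)\ne0$.

Suppose that $P(\alpha)=C(\alpha)=0$. Then $\exp(rD)(f)=f+rDf+\frac12r^2D^2f$ has value $0$ at $\alpha$.
Writing $x=(x_0,x_1,x_2)\in F^3$, we deduce that $g(x+rq(\alpha)p(\alpha))$ is a square in $\bar F[r]$.
So $G$ restricts to a square on the line of $\proj^3$ that joins $(x:1)$ and $(p(\alpha):0)$.
The lines through $(p(\alpha):0)$ form a projective plane, and those on which $G$ is a square form a closed subset $Z$ of it,
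defined over $\bk(\alpha)$.
If $Z$ were finite we would have $\trdeg_\bk\bk(x)\le2$. So $Z$ contains a curve, and therefore meets the pencil of lines contained in $\{y=0\}$.
This means that $p(\alpha)$ lies on a bitangent line of the curve $g_4=0$.
These lines are finite in number, hence defined over $\bk$, whereas $1,\alpha,\alpha^2$ are linearly independent over $\bk$.
This contradiction shows that all roots of $P$ are regular.

By Prop.\ \ref{vieta}(a), there are at least six distinct regular roots.
The first three entries of $\xi(\alpha)$ are $q(\alpha)(1,\alpha,\alpha^2)$,
so any three of these roots give linearly independent vectors, and Prop.\ \ref{vieta}(b) applies.
\end{proof}


\section{Rationality of rings having trivial FML-invariant}
\label{sec:rationality}

The positive results in low dimension are due to Liendo \cite{Lie} and Daigle \cite[Section 2]{Dai1}.
They can be derived from the following fact, for which we claim no novelty.
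We include the argument, which is the usual passage to leading terms.

\begin{lemma}\label{doublyruled}
Let $B$ be an affine $\bk$-domain such that $\FML(B)=\bk$ and $\dim B\ge2$.
Then $\Frac B=F^{(2)}$ for some function field $F$.
\end{lemma}

\begin{proof}
Choose $0\ne D_1\in\lnd(B)$ and let $E=\Frac(\ker D_1)$.
Since $E\ne\bk$, there exists $D_2\in\lnd(B)$ that does not vanish on $\ker D_1$.
For some $t\in B$, the polynomial ring $E[t]$ is a localization of $B$, so $D_2$ extends to $E[t]$.
Grade $E[t]$ by the degree in $t$. As $E/\bk$ is finitely generated, $D_2$ is a finite sum of homogeneous derivations.
Let $\delta$ be the nonzero one of highest degree $d$. We have $d\ge0$, because $D_2(E)\ne0$.

Let $R\subseteq E[t]$ be the graded $\bk$-algebra generated by the leading terms of the elements of $B$; then $\Frac R=\Frac B$.
If $b\in B$ has leading term $\bar b$ of degree $m$, then $\delta^N\bar b$ is the component of degree $m+Nd$ of $D_2^Nb$,
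and $D_2^Nb$ has no component of higher degree.
So $\delta$ restricts to a nonzero locally nilpotent derivation of $R$.
Moreover $\delta(E)\ne0$, for otherwise $\delta=ct^{d+1}\,d/dt$ with $c\in E^*$, and no power of $\delta$ would kill $t$.

Thus $E'=\Frac(R\cap\ker\delta)$ is a ruling field of $\Frac B$ different from $E$.
Ruling fields are algebraically closed in $\Frac B$ and have the same transcendence degree, so $E'\not\subseteq E$.
Hence the graded domain $R\cap\ker\delta$ has a nonzero homogeneous element of positive degree.
It follows that $E'=F(s)$, where $F$ is its field of homogeneous fractions of degree $0$
and $s$ is a homogeneous fraction of least positive degree. So $\Frac B=F^{(2)}$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\bk$ is algebraically closed, and let $n\ge0$ be an integer.
\begin{enumerate}
\item \textup{(Daigle \cite[Cor.\ 2.6]{Dai1})}
If $n\le4$, every $n$-dimensional affine $\bk$-domain with trivial $\FML$-invariant is rational.
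\item If $n\ge5$, there exists an $n$-dimensional normal affine $\bk$-domain that has trivial $\FML$-invariant
and is not stably rational.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The case $n\le1$ is clear. Otherwise, the field $F$ of Lemma \ref{doublyruled} is unirational by \cite[Prop.\ 5.1]{AFKKZ}
and has transcendence degree at most $2$. So it is rational, by the theorems of L\"uroth and Castelnuovo.

(b) Artin and Mumford \cite{AM} constructed a double cover of $\proj^3$, branched along a quartic surface with ten nodes,
whose desingularization has nonzero $2$-torsion in its third cohomology group
(with coefficients in $\mathbb{Z}_2$, in \'etale cohomology).
This torsion is a birational invariant of smooth projective varieties, and is unchanged by taking the product with a projective space.
So the function field $F$ of their threefold is not stably rational.
By Thm \ref{examples}(c), $F^{(2)}$ has a normal model $B$ with $\FML(B)=\bk$. This settles the case $n=5$.

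For $n>5$, let $B'$ be a polynomial ring in $n-5$ variables over $B$.
The partial derivatives show that $\FML(B')\subseteq\Frac B$, and every element of $\lnd(B)$ extends to an element of $\lnd(B')$
that kills the new variables. So $\FML(B')=\bk$, and $B'$ is normal and not stably rational.
\end{proof}

Over non-closed fields, the failures occur earlier.

\begin{theorem}\label{nonclosed}
\ 
\begin{enumerate}
\item Let $B$ be an affine $\bk$-domain with $\FML(B)=\bk$.
If $\dim B\le2$, or if $\dim B=3$ and $B$ is unirational, then $B$ is rational.
\item If some smooth conic over $\bk$ has no $\bk$-rational point \textup{(}for instance if $\bk$ is a number field,
a $p$-adic field or $\Reals$\textup{)}, then there exists a $3$-dimensional normal affine $\bk$-domain
that has trivial $\FML$-invariant and is not unirational.
\item There exists a $4$-dimensional normal affine $\Reals$-domain that has trivial $\FML$-invariant and is
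unirational, but is not stably rational.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The case $\dim B\le2$ is contained in \cite[Cor.\ 2.6]{Dai1}.
The case $\dim B=3$ follows from Lemma \ref{doublyruled} and L\"uroth's theorem.

(b) Let $F$ be the function field of the conic, and take the model of $F^{(2)}$ given by Thm \ref{examples}(a).
If it were unirational then so would be $F$, and the conic would have a $\bk$-rational point because $\bk$ is infinite.

(c) A small general perturbation of the union of a sphere and a plane disjoint from it
is a smooth real cubic surface $X$ such that $X(\Reals)$ has two connected components.
For smooth projective real varieties, the number of connected components of the real locus is a stable birational invariant.
So the function field $F$ of $X$ is not stably rational. It is unirational by \cite{Kol},
and Thm \ref{examples}(b) gives the desired model of $F^{(2)}$.
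\end{proof}

\begin{remarks}
Let $\bk$ be algebraically closed.
\begin{enumerate}
\item For $B$ as in Thm \ref{main}(b), the group generated by the $\mathbb{G}_a$-actions on $\Spec B$ is infinitely transitive
on its open orbit \cite[Thm 2.2 and Prop.\ 5.1]{AFKKZ}.
So five is the least dimension of a non-rational affine variety with such an orbit.
Likewise, Thm \ref{examples} shows that the conjecture of \cite{BKK} holds with two additional variables
for all smooth cubic hypersurfaces of dimension at least two and all quartic double solids with isolated singularities.
\item Let $F$ be the function field of the Artin--Mumford threefold and let $K=F^{(1)}$.
Then $\rho(K)=\bk$ by Thm \ref{examples}, while $K$ has no model with trivial FML-invariant by Thm \ref{main}(a).
So $F^{(2)}$ cannot be replaced by $F^{(1)}$ in Thm \ref{examples}, and $K^{(2)}$ cannot be replaced by $K$ in Thm \ref{criterion}.
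\end{enumerate}
\end{remarks}

\begin{question}
Let $K$ be a function field such that $\rho(K)=\bk$. Does $K^{(1)}$ always have a model with trivial FML-invariant?
\end{question}

\end{document}
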